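\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Self-similar collapse without a bootstrap]{On excluding self-similar collapse in the Euler equations without a bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 76B03; Secondary: 35Q31}

\begin{abstract}
We give a short proof of the theorem of Chae and Shvydkoy that the Euler equations in $\R^N$ have no nontrivial self-similar profile in $L^p$, $3\le p\le\infty$, with scaling exponent $-1<\alpha\le N/p$ or $\alpha>N/2$. One linear differential inequality for a weighted energy replaces the bootstrap and covers all $p$ and $\alpha$ at once. It also gives the exact growth of the energy for the remaining exponents. The single pair $(p,\alpha)=(\infty,0)$ has to be removed from the original statement, because constant fields are counterexamples there.
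\end{abstract}

\maketitle

\section{Introduction}

Backward self-similar solutions of the three-dimensional Navier--Stokes equations with profile in $L^p$, $3\le p<\infty$, are trivial by the theorems of Ne\v{c}as, R\r{u}\v{z}i\v{c}ka and \v{S}ver\'ak \cite{nrs} and of Tsai \cite{tsai}. The Euler equations
\begin{equation}\label{ee}
u_t+u\cdot\nabla u+\nabla P=0,\qquad \nabla\cdot u=0
\end{equation}
admit a whole family of scalings, so one must also ask which exponents can occur; see \cite{civ} for recent restrictions. A solution in $\R^N$, $N\ge2$, collapses self-similarly at $(x^*,T)$ with exponent $\alpha>-1$ if, near that point,
\begin{equation}\label{ansatz}
u=\frac{v(y)}{(T-t)^{\frac{\alpha}{1+\alpha}}},\qquad
P=\frac{q(y)}{(T-t)^{\frac{2\alpha}{1+\alpha}}},\qquad
y=\frac{x-x^*}{(T-t)^{\frac{1}{1+\alpha}}}.
\end{equation}
The main theorem of Chae and Shvydkoy \cite[Theorem 3.2]{cs} excludes profiles $v\in L^p\cap C^1_{loc}$, $3\le p\le\infty$, when $-1<\alpha\le N/p$ or $N/2<\alpha\le\infty$. Their proof improves the growth exponents of $\int_{|y|<L}|v|^2$, $\int_{|y|<L}|v|^3$ and $\int_{|y|<L}|q|^{3/2}$ in turn, until the first becomes negative. The two ranges of $\alpha$ need different iterations, and $p=\infty$ needs a further modification.

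Chae and Tsai \cite{ct} carried this proof over to discretely self-similar solutions. They also gave a direct argument when $N=3$, $\alpha>3/2$ and $p\le9/2$, where a single H\"older estimate suffices. Bronzi and Shvydkoy \cite{bs} proved that nontrivial profiles with $0<\alpha<N/2$ have energy comparable to $L^{N-2\alpha}$ in the ball of radius $L$, under an $L^p$ growth condition, and recovered the exclusion for $0<\alpha\le N/p$. Xue \cite{xue-dss,xue-ss} treated discretely self-similar and growing profiles. The proofs in \cite{bs,xue-dss,xue-ss} are again bootstraps. For $N=3$ and $\alpha\ge3/2$, Chae and Wolf \cite{cw} treat sublinear profiles through a local $L^2$ a priori estimate; we have not compared its details with the argument below.

In this paper we prove the theorem with no iteration. Writing $E(L)=\int_{|y|<L}|v|^2\,dy$, we obtain the following for $v\in L^p\cap C^1_{loc}$, $3\le p\le\infty$:
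\begin{itemize}
\item[(i)] if $-1<\alpha\le N/p$ or $N/2<\alpha\le\infty$, and $(p,\alpha)\ne(\infty,0)$, then $v=0$;
\item[(ii)] in all other cases, either $v=0$ or $E(L)=AL^{N-2\alpha}(1+O(1/L))$ with $A>0$.
\end{itemize}
The pair $(\infty,0)$ is included in the statement in \cite{cs}, but the statement is false there, as constant fields show. Item (ii) sharpens the upper bound of \cite{cs} and, for $L^p$ profiles, the two-sided bounds of \cite{bs,xue-dss}.

The idea is to change the unknown. Because of the pressure, the energy flux at radius $L$ is controlled not by $E(L)$ but by
\[
G(L)=\int_L^\infty \frac{E(r)}{r^{N+2}}\,dr .
\]
We therefore write the energy balance for $G$ itself. It closes at once:
\begin{equation}\label{i:ode}
\frac{LG'(L)}{G(L)}=-(1+2\alpha)+O\Big(\frac1L\Big)\qquad\text{if } v\not\equiv0 .
\end{equation}
Both (i) and (ii) are read off from this relation. The only external result used is the Calder\'on--Zygmund inequality.

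The local energy equality is also the starting point of \cite{cs}. The splitting of the pressure that we use is classical, and appears in this setting in \cite{xue-ss}. Sums of energies over larger balls, similar to $G$, occur as error terms in \cite{cs,shv,bs,xue-ss}. Algebraically decaying weights are a known way to close energy estimates in the Cauchy problem with infinite energy \cite{cz,fl}. What we add is the closed inequality \eqref{i:ode} in the radial variable.

For completeness we also give a short proof of the other velocity criterion of \cite{cs}, in a slightly stronger form:
\begin{itemize}
\item[(iii)] if $\alpha=N/2$, $v\in L^2\cap C^1_{loc}$ and $|v(y)|=o(|y|)$, then $\int_{|y|>L}|v|^2\,dy\lesssim L^{-N-2}$.
\end{itemize}
Items (i) and (ii) are proved in Section~\ref{ss:main}, which is independent of the proof of (iii) in Section~\ref{ss:cons}. We do not discuss the vorticity criteria of \cite{cs}.

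\section{Technical preliminaries}

We write $B_r=\{|y|<r\}$ and sum over repeated indices. Constants, including those implied by $\lesssim$ and $O(\cdot)$, may depend on $N$, $p$, $\alpha$ and $v$, but never on the radius.

\subsection{The profile equation and its pressure}
Put $\gamma=1/(1+\alpha)$, with $\gamma=0$ for $\alpha=\infty$. Substituting \eqref{ansatz} into \eqref{ee} gives
\begin{equation}\label{ss}
(1-\gamma)v+\gamma\,y\cdot\nabla v+v\cdot\nabla v+\nabla q=0,\qquad \nabla\cdot v=0\quad\text{in }\R^N .
\end{equation}
(The form used in \cite{cs} differs by the substitution $v\to-v$.) Throughout, $v\in C^1_{loc}$ solves \eqref{ss} in the sense of distributions. Then $\nabla q$ is continuous, so $q\in C^1_{loc}$.

As in \cite{cs}, $q$ is the associated pressure $q=T_{ij}(v_iv_j)$, where
\[
T_{ij}f(y)=-\frac{\delta_{ij}}{N}f(y)+P.V.\int_{\R^N}K_{ij}(y-z)f(z)\,dz,\qquad
K_{ij}(y)=\frac{Ny_iy_j-\delta_{ij}|y|^2}{N|B_1|\,|y|^{N+2}} .
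\]
The Calder\'on--Zygmund inequality \cite[Chapter II]{stein70} states that
\begin{equation}\label{cz}
\|T_{ij}f\|_{s}\le C(N,s)\|f\|_{s},\qquad 1<s<\infty .
\end{equation}
For $v\in L^\infty$ the pressure is a $BMO$ function, defined up to a constant in the usual way: for $|z|>1$ the kernel $K_{ij}(y-z)$ is replaced by $K_{ij}(y-z)-K_{ij}(-z)$; see \cite[Chapter IV]{stein93}. Thus, whether $p$ is finite or not, for each $L\ge1$ there is a constant $c_L$ such that $q=c_L+q_1+q_2$ in $B_{2L}$, where
\begin{equation}\label{split}
\begin{split}
q_1&=T_{ij}(v_iv_j\mathbf 1_{B_{4L}}),\\
q_2(y)&=\int_{|z|>4L}\big(K_{ij}(y-z)-K_{ij}(-z)\big)v_i(z)v_j(z)\,dz .
\end{split}
\end{equation}

\subsection{Energy equality on balls}
Multiplying \eqref{ss} by $2v$ gives
\[
\gamma\diver(y|v|^2)+\big(2-(N+2)\gamma\big)|v|^2=-\diver\big((|v|^2+2q)v\big).
\]
We integrate over $B_r$. Since $E'(r)=\int_{|y|=r}|v|^2\,dS$, the result is
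\begin{equation}\label{energy}
\gamma rE'(r)+\big(2-(N+2)\gamma\big)E(r)=-\Phi(r),
\end{equation}
where, with $n=y/|y|$,
\[
\Phi(r)=\int_{|y|=r}(|v|^2+2q)\,v\cdot n\,dS .
\]
By incompressibility $\int_{|y|=r}v\cdot n\,dS=0$. Hence, for every constant $c$,
\begin{equation}\label{flux}
|\Phi(r)|\le\int_{|y|=r}\big(|v|^2+2|q-c|\big)|v|\,dS .
\end{equation}

\section{Exclusions based on velocity}

\subsection{The conservative scaling $\alpha=\frac N2$}\label{ss:cons}
The following contains \cite[Theorem 3.1]{cs}.

\begin{theorem}\label{t:cons}
Let $\alpha=N/2$, and let $v\in L^2\cap C^1_{loc}$ solve \eqref{ss} with the associated pressure. If $|v(y)|=o(|y|)$ at infinity, then
\[
D(L):=\int_{|y|>L}|v|^2\,dy\lesssim L^{-N-2}.
\]
In particular, a bound $|v(y)|\ge c|y|^{-N-1+\delta}$ with $c,\delta>0$ cannot hold for all large $|y|$.
\end{theorem}

Under the hypothesis $|v|\lesssim|y|^{1-\delta}$, decay with an arbitrarily small loss in the exponent was proved by Shvydkoy \cite{shv}, and it is remarked in \cite{bs} that Muckenhoupt weights give a direct argument. We keep the shell decomposition of \cite{cs}.

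\begin{proof}
Here \eqref{energy} reads $\gamma rE'=-\Phi$. By \eqref{flux} and the Cauchy--Schwarz inequality,
\[
r^2E'(r)\lesssim\int_{|y|=r}(|v|^4+q^2)\,dS .
\]
Since $v\in L^2$, on the shell $L<|y|<2L$ we have
\[
q=T_{ij}\big(v_iv_j\mathbf 1_{\{L/2<|z|<4L\}}\big)+O(L^{-N}).
\]
Integrating over $L<r<2L$ and using \eqref{cz} with $s=2$, we get
\[
\int_{L<|y|<2L}|v|^2\,dy\lesssim L^{-2}\int_{L/2<|y|<4L}|v|^4\,dy+L^{-N-2}.
\]
Now use $|v|=o(|y|)$ and sum over the radii $2^kL$, $k\ge0$, to find
\[
D(L)\le o(1)D(L/2)+CL^{-N-2}.
\]
So the locally bounded function $d(L)=L^{N+2}D(L)$ satisfies $d(L)\le\frac12d(L/2)+C$ for large $L$, and is therefore bounded. The pointwise lower bound would give $d(L)\gtrsim L^{2\delta}$.
\end{proof}

\subsection{Profiles in $L^p$}\label{ss:main}
We come to the main theorem.

\begin{theorem}\label{t:main}
Let $3\le p\le\infty$ and $-1<\alpha\le\infty$. Let $v\in L^p\cap C^1_{loc}$ solve \eqref{ss} with the associated pressure.
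\begin{itemize}
\item[(i)] If $\alpha\le N/p$ or $\alpha>N/2$, and $(p,\alpha)\ne(\infty,0)$, then $v=0$.
\item[(ii)] In all other cases, either $v=0$ or, for some $A>0$,
\begin{equation}\label{asym}
E(L)=AL^{N-2\alpha}\big(1+O(1/L)\big)\quad\text{as }L\to\infty .
\end{equation}
\end{itemize}
\end{theorem}

The exception in (i) is necessary. For $\alpha=0$, that is $\gamma=1$, every constant field solves \eqref{ss}, and its associated pressure is constant. (At $\alpha=N/p$ the proof in \cite{cs} uses $\|v\|_{L^p(|y|>M)}\to0$, which requires $p<\infty$.) At this pair, (ii) shows that $v=0$ as soon as $\liminf_{L\to\infty}L^{-N}E(L)=0$, for instance if $v$ vanishes at infinity.

For the proof, assume that $v\not\equiv0$ and fix $L_0\ge1$ with $E(L_0)>0$. Define
\begin{equation}\label{G}
G(L)=\int_L^\infty\frac{E(r)}{r^{N+2}}\,dr=\frac1{N+1}\int_{\R^N}\frac{|v(y)|^2}{\max(L,|y|)^{N+1}}\,dy ,
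\end{equation}
where the two expressions agree by Fubini's theorem. By H\"older's inequality, $E(r)\lesssim r^N$ and $\int_{B_r}|v|\,dy\lesssim r^N$ for $r\ge1$. So $G$ is a decreasing $C^1$ function, and for $L\ge L_0$
\begin{equation}\label{Gprop}
0<G(L)\lesssim 1/L,\qquad G'(L)=-L^{-N-2}E(L).
\end{equation}

\subsubsection{The flux is linear in $G$}

\begin{lemma}\label{l:flux}
For $L\ge L_0$ we have $\int_L^{2L}|\Phi(r)|\,dr\lesssim L^{N+1}G(L)$.
\end{lemma}

\begin{proof}
There is an $M$ with $\int_{\{|v|>M\}}|v|^3\,dy<\infty$: take $M=1$ if $p<\infty$, and $M=\|v\|_\infty$ if $p=\infty$. Since $E(4L)\ge E(L_0)>0$, it follows that
\[
\int_{B_{4L}}|v|^3\,dy\le ME(4L)+C\lesssim E(4L)\lesssim L^{N+1}G(L).
\]
Split the pressure as in \eqref{split}. By H\"older's inequality and \eqref{cz} with $s=3/2$,
\[
\int_{B_{2L}}|q_1||v|\,dy\le\|q_1\|_{3/2}\|v\|_{L^3(B_{2L})}\lesssim\int_{B_{4L}}|v|^3\,dy .
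\]
For $|y|<2L$ and $|z|>4L$, the mean value theorem gives $|K_{ij}(y-z)-K_{ij}(-z)|\lesssim L|z|^{-N-1}$. Hence $|q_2|\lesssim LG(L)$ in $B_{2L}$, and
\[
\int_{B_{2L}}|q_2||v|\,dy\lesssim LG(L)\int_{B_{2L}}|v|\,dy\lesssim L^{N+1}G(L).
\]
These three bounds and \eqref{flux} with $c=c_L$ prove the lemma.
\end{proof}

\subsubsection{Proof of Theorem~\ref{t:main}}
Let $L\ge L_0$. Multiply \eqref{energy} by $r^{-N-2}$ and integrate over $(L,\infty)$. Integration by parts gives
\[
\int_L^\infty r^{-N-1}E'(r)\,dr=LG'(L)+(N+1)G(L),
\]
so that
\[
\gamma LG'(L)+(2-\gamma)G(L)=-\int_L^\infty\frac{\Phi(r)}{r^{N+2}}\,dr .
\]
Apply Lemma~\ref{l:flux} on each interval $(2^kL,2^{k+1}L)$. Since $G$ decreases,
\begin{equation}\label{ode}
\big|\gamma LG'(L)+(2-\gamma)G(L)\big|\lesssim\sum_{k=0}^\infty\frac{G(2^kL)}{2^kL}\le\frac{2G(L)}{L}.
\end{equation}

If $\gamma=0$, this says $2\lesssim1/L$ for all $L\ge L_0$, which is absurd. So $\alpha<\infty$. Dividing \eqref{ode} by $\gamma G(L)$ and noting that $(2-\gamma)/\gamma=1+2\alpha$, we obtain \eqref{i:ode}. Equivalently, $\log\big(L^{1+2\alpha}G(L)\big)$ has derivative $O(L^{-2})$. This is integrable at infinity, and hence
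\[
G(L)=aL^{-1-2\alpha}\big(1+O(1/L)\big)\qquad\text{for some }a>0 .
\]
Comparison with $G(L)\lesssim1/L$ shows that $\alpha\ge0$. By \eqref{Gprop} and \eqref{i:ode},
\[
E(L)=-L^{N+2}G'(L)=(1+2\alpha)\,a\,L^{N-2\alpha}\big(1+O(1/L)\big),
\]
which is \eqref{asym}. Since $E(L)\ge E(L_0)>0$, this forces $\alpha\le N/2$.

Finally, let $p<\infty$. For $L>R$, H\"older's inequality gives
\[
E(L)\le E(R)+CL^{N-2N/p}\|v\|_{L^p(|y|>R)}^2 ,
\]
with $C$ independent of $R$. Letting $L\to\infty$ and then $R\to\infty$, we see that $E(L)=o(L^{N-2N/p})$. So \eqref{asym} forces $\alpha>N/p$.

Thus a nonzero profile satisfies \eqref{asym}, and has either $N/p<\alpha\le N/2$ or $(p,\alpha)=(\infty,0)$. This proves both (i) and (ii). \qed

\end{document}
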